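# Sheaves on nodal threefolds and the conifold formula for Donaldson–Thomas invariants

Claude

*Autonomous unpublished manuscript*

**Contents.** Introduction. 1. Stable sheaves near a node. 2. The transition formula.

## Introduction

Let $X$ be a projective Calabi–Yau threefold with ordinary double points, $X_t$ a smoothing of $X$, and $\pi:Y\to X$ a small resolution with exceptional curves $C_1,\dots,C_k$. Li and Ruan [LR] compute the Gromov–Witten invariants of $X_t$ from those of $Y$. Hu and Li [HL] do the same for the Donaldson–Thomas invariants of ideal sheaves of curves.

Both proofs rest on a degeneration formula. Such a formula is available for ideal sheaves and stable pairs [LW], and gluing for sheaves supported on surfaces is studied in [Sh]. In general, however, stability on a reducible threefold is not a condition on each component separately. As far as we know, the behavior of general Donaldson–Thomas invariants under the transition has remained open.

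In this note we determine it for stable sheaves of any rank, including torsion sheaves, provided there are no strictly semistable sheaves on $X$. Theorem 2.2.1 states that
$$\mathrm{DT}(X_t,\gamma)=\sum_v \mathrm{DT}^{\pi}(Y,v).$$
Here $v$ runs over the lifts of the numerical type $\gamma$ with $c_1(v)\cdot C_j=0$ for all $j$. The invariant $\mathrm{DT}^\pi$ counts sheaves $E$ on $Y$ such that $\pi_*E$ is stable and generates $E$. The resolution need not be projective. When it is, and rank and degree are coprime, Corollary 2.3.1 rewrites the right side in terms of slope stable torsion-free sheaves on $Y$, with an explicit product as correction.

We work directly on the nodal threefold, where the usual obstruction theory is not perfect. Knörrer periodicity [Kn] attaches to a sheaf a pair of matrices with $ab=ba=\mu$, where $\mu$ is the smoothing parameter. This is the local model of Seshadri and Faltings [Fa] for sheaves on nodal curves. The obstruction theory is perfect relative to this model. The moduli space on $Y$ is obtained from a universal modification by base change, which also gives its properness, as for the configuration spaces of [AF]. Since the matrices exist only locally, we glue cones inside the obstruction sheaf, in the manner of [LT] and [CL].

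**Convention.** We work over $\mathbb C$. Boldface letters denote derived schemes and stacks [TV]. Ordinary letters denote their truncations, except that $M$ and $M'$ are coarse spaces. Tensor products and duals of complexes are derived. We write $\mathbb T(I)$ for a tangent complex with coefficients in a module $I$, and $\nu$ for the Behrend function [Be].

## 1. Stable sheaves near a node

### 1.1. Notation for conifold transitions

**Convention 1.1.1.** We fix a smooth affine pointed curve $(B,0)$ and a flat projective morphism $\mathcal X\to B$, with polarization $H$ and $\omega_{\mathcal X/B}\cong\mathcal O$. The fibers are integral threefolds with $H^1(\mathcal O)=0$. They are smooth for $t\ne0$, and $X=X_0$ has only ordinary double points. We fix a small resolution $\pi:Y\to X$ by an algebraic space and put $S_j=\mathcal O_{C_j}(-1)$. We freely replace $B$ by an étale neighborhood of $0$.

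The *type* of a sheaf $F$ on a fiber is the function $\xi\mapsto\chi(F\otimes\xi)$ on vector bundles $\xi$ on the given family $\mathcal X$. For sheaves on $Y$ we use $\pi^*\xi$.

Fix a type $\gamma$ whose Hilbert polynomial has positive degree, and assume that *every Gieseker semistable sheaf of type $\gamma$ on $X$ is stable*. This holds, for instance, if the rank is positive and prime to $c_1\cdot H^2$. After shrinking $B$, the stable sheaves of type $\gamma$ have a projective moduli space $M\to B$ [Si]. Let $\mathbf M$ be the corresponding derived stack. For $t\ne0$ set
$$\mathrm{DT}(X_t,\gamma)=\chi(M_t,\nu).$$
By [Be], this is the degree of the virtual class of [Th].

**Definition 1.1.2.** A coherent sheaf $E$ on $Y$ is *$\pi$-stable* if $\pi_*E$ is stable and $\pi^*\pi_*E\to E$ is surjective.

Such a sheaf is simple and has $R^1\pi_*E=0$. It is perverse coherent in the sense of [Br].

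Recall that a sheaf with zero direct image is an iterated extension of the sheaves $\mathcal O_{C_j}(-n-1)$ with $n\ge0$. These have no self-extensions. In particular a sheaf with $R\pi_*=0$ is a direct sum of copies of the $S_j$.

**Lemma 1.1.3.** *Let $E\in D^b(Y)$, and assume $R\pi_*E$ is a stable sheaf of positive dimension. Then $E$ is a $\pi$-stable sheaf if and only if $\operatorname{Ext}^i(S_j,E)=0$ for all $j$ and all $i\notin[0,2]$.*

*Proof.* Assume the vanishing. In the exact sequences
$$0\to R^1\pi_*\mathcal H^{i-1}(E)\to\mathcal H^i(R\pi_*E)\to\pi_*\mathcal H^i(E)\to0$$
the left term has finite length, so it is zero by purity. Hence $\mathcal H^i(E)$ is a sum of copies of the $S_j$ for $i\neq0$. Serre duality gives $\operatorname{Ext}^i(E,S_j)=0$ for $i\le0$. Looking at the lowest and highest cohomology sheaves, we find that $E$ is a sheaf. The cokernel of $\pi^*\pi_*E\to E$ has $R\pi_*=0$, so it vanishes.

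Conversely, if $E$ is $\pi$-stable, then $\operatorname{Ext}^3(S_j,E)^*=\operatorname{Hom}(E,S_j)$ embeds in $\operatorname{Hom}(\pi^*\pi_*E,S_j)=0$. ∎

Thus the $\pi$-stable sheaves of type $\gamma$ form an open substack $\mathbf M'$ of the derived stack of sheaves on $Y$. The functor $R\pi_*$ defines $\mathbf M'\to\mathbf M_0$, and a morphism of algebraic spaces $\rho:M'\to M_0$. We will see that $\rho$ is proper. For a Chern character $v$ of type $\gamma$ we put
$$\mathrm{DT}^\pi(Y,v)=\chi(M'(v),\nu).$$

### 1.2. The local model

Each node has an affine étale neighborhood $U\to\mathcal X$ with only one point above the nodes, which is étale over
$$\{xy-zw=\mu\}\subset\mathbb A^4_B .$$
Here $\mu$ is a function on $B$ vanishing only at $0$.

*We write the local formulas for one node*, and drop the index $j$. For several nodes, $U$ is the disjoint union of the neighborhoods, the algebras below are products, and the parameter spaces are fiber products over $B$. The proofs are the same.

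Let $\Lambda$ be the $\mathcal O_B$-algebra whose modules are the diagrams
$$V=(a:V_1\to V_0,\ \ b:V_0\to V_1),\qquad ab=\mu,\quad ba=\mu .$$
Over $0\in B$ these are 2-periodic complexes, and we write $H_0(V)=\ker b/\operatorname{im}a$.

Let $\mathbf V\to B$ be the derived stack of modules for which $V_0,V_1$ are vector bundles. For ranks $(m_0,m_1)$ it is $[\mathbf Z/G]$, where $G=GL_{m_0}\times GL_{m_1}$ and $Z$ is the scheme of matrices with $ab=\mu$ and $ba=\mu$.

For $V\in\mathbf V(R)$ and any $\Lambda_R$-module $W$, let $\operatorname{Hom}^\bullet(V,W)$ be the 2-periodic complex of even and odd $R$-linear maps. Its differential is the graded commutator with $a+b$. The periodic bimodule resolution of $\Lambda$ gives
$$R\operatorname{Hom}_\Lambda(V,W)=[\operatorname{Hom}^0(V,W)\to\operatorname{Hom}^1(V,W)\to\cdots].\tag{1}$$

Let $\Lambda'$ be the $\mathbb C$-algebra whose modules are the diagrams
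$$V'=(V_0\xrightarrow{p}V_2\xrightarrow{i}V_1\xrightarrow{a}V_0),\qquad pa=0,\quad ai=0 .$$
Setting $b=ip$ gives a functor $e^*$ to $\Lambda$-modules over $0$. We denote its derived left adjoint by $e_!$. The simple module $S'$ at the vertex $2$ has the projective resolution
$$0\to\Pi_2\to\Pi_0\to\Pi_1\to\Pi_2\to S'\to0.\tag{2}$$
Its first two syzygies are the other simple modules, so $\Lambda'$ has global dimension $3$. Also
$$R\operatorname{Hom}(S',V')=[V_2\xrightarrow{i}V_1\xrightarrow{a}V_0\xrightarrow{p}V_2].\tag{3}$$

Let $\mathbf V'$ be the derived stack of $\Lambda'$-modules in vector bundles with $p$ surjective, and let $\mathbf Z'=\mathbf Z\times_{\mathbf V}\mathbf V'$. Its truncation $Z'$ is projective over $Z_0$: it parametrizes subbundles $K=\ker p$ with $\operatorname{im}a\subset K\subset\ker b$.

**Lemma 1.2.1.** *Assume $m_0=m_1=m$.*

1. *$\mathbf Z'=Z'$ is the zero scheme of a regular section $\sigma$ of a vector bundle $\mathcal R$ on a smooth scheme.*
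2. *$Z'\to Z_0$ is birational.*
3. *$Z\to B$ is flat, and $\mathbf Z_t\cong GL_m$ for $t\ne0$.*

*Proof.* (1) Fix $n=\dim K$. The pairs $a:V_1\to K$ and $i:V_0/K\to V_1$ form a vector bundle over the Grassmannian. In it, $Z'$ is cut out by $\sigma=ai\in\operatorname{Hom}(V_0/K,K)$, with expected dimension $m^2$. The stratum where $a$ has rank $n-l$ has dimension
$$n(m-n)+(n-l)(m+l)+(m-n)(m-n+l)=m^2-l^2 .$$
So $\sigma$ is regular.

By (2), $R\operatorname{Hom}(V',V')$ is represented by a four-term complex, with summands indexed by the three vertices, the three arrows, the two relations, and the path $pai$. Its last differential
$$\operatorname{Hom}(V_1,V_2)\oplus\operatorname{Hom}(V_2,V_0)\to\operatorname{End}(V_2)$$
is surjective, because $p$ is. Counting ranks, $\mathbf Z'$ is quasi-smooth of virtual dimension $m^2=\dim Z'$. Hence it is classical.

(2) Over the locus where $V$ is exact, $Z'\to Z_0$ is an isomorphism. By the dimension count this locus is dense in $Z'$. It is therefore dense in $Z_0$, since $Z'\to Z_0$ is surjective.

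(3) The scheme $Z_0$ is reduced [St]. Up to $G$, an exact complex is the value at $0$ of the section $a=\operatorname{diag}(1_n,\mu 1_{m-n})$, $b=\operatorname{diag}(\mu 1_n,1_{m-n})$. So the closure of the generic fiber of $Z$ contains the scheme $Z_0$, which implies flatness. For $t\ne0$ the algebra $\Lambda_t$ is a matrix algebra. ∎

### 1.3. Markings

Let $\alpha=\begin{pmatrix}x&z\\ w&y\end{pmatrix}$ and let $\bar\alpha$ be its adjugate. For a sheaf $F$ on $U_R$, define the $\Lambda_R$-module $\Phi F$ by
$$V_0=V_1=\Gamma(U_R,F)^2,\qquad a=\alpha,\qquad b=\bar\alpha .$$
Let $\Psi$ be the derived left adjoint of $\Phi$.

For $V\in\mathbf V(R)$, formula (1) presents $\Psi V$ as the periodic resolution attached to a matrix factorization of $xy-zw-\mu$. By [Ei], $\Psi V$ and $(\Psi V)^\vee$ are $R$-flat sheaves, and
$$R\mathcal Hom((\Psi V)^\vee,\mathcal O\otimes I)=\Psi V\otimes I\tag{4}$$
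for every $R$-module $I$.

Over a field above $0\in B$, the homology of $\Phi F$ is the stable Ext into $F$ from one of the two nonfree maximal Cohen–Macaulay modules of rank one. By [Kn], the stable category of the completed node is semisimple, with these two modules as its simple objects. We use the following consequences.

- The homology of $\Phi$ is finite dimensional on $D^b\mathrm{Coh}$, and vanishes exactly on perfect complexes.
- The unit $V\to\Phi\Psi V$ is a quasi-isomorphism of periodic complexes.

**Definition 1.3.1.** A *marking* of $F\in\mathbf M(R)$ consists of

1. a module $V\in\mathbf V(R)$, and
2. a morphism $\phi:\Psi V\to F|_{U_R}$ whose cone is perfect.

We also write $\phi$ for the adjoint $V\to\Phi F$, and $\mathbf W$ for the derived stack of marked sheaves. A *chart* is an affine derived scheme $\mathbf T\to\mathbf W$ such that $\mathbf T\to\mathbf M$ is smooth, $T\to M$ is étale, and $V_0,V_1$ are trivial.

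The stack $\mathbf W$ is not algebraic. We only use its deformation theory, which is that of two modules and a morphism.

**Lemma 1.3.2.** *Let $(V,\phi)$ be a marking of $F$ over a noetherian ring $R$. For all $W\in\mathbf V(R)$ and all $R$-modules $I$, the map*
$$\operatorname{Hom}^\bullet(W,V\otimes I)\to\operatorname{Hom}^\bullet(W,\Phi F\otimes I)$$
*is a quasi-isomorphism.*

*Proof.* For $I=R$ both sides are complexes of flat modules. By noetherian induction it is enough to take for $I$ a residue field. If $\mu\neq0$ in this field, both sides are contractible. Otherwise $V\to\Phi\Psi V\to\Phi F$ is a quasi-isomorphism of periodic complexes of vector spaces, hence a homotopy equivalence. ∎

**Lemma 1.3.3.** *Every point of $M_0$ lies in the image of a chart.*

*Proof.* The tangent complex of $\mathbf W\to\mathbf M$ is the cone of
$$R\operatorname{Hom}_\Lambda(V,V\otimes I)\to R\operatorname{Hom}_\Lambda(V,\Phi F\otimes I).$$
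By (1) and Lemma 1.3.2 it has no cohomology in positive degrees. So markings extend along square-zero extensions, including derived ones.

Choose a universal sheaf $F$ étale locally, and let $R$ be the completed local ring at the point. On the closed fiber, take for $V$ the homology of $\Phi F$ and for $\phi$ a choice of representing cycles. This is a marking, and it extends to all orders.

In the limit we obtain $V\in\mathbf V(R)$ and an element of the completion of the finite $\mathcal O(U_R)$-module $\operatorname{Hom}(\Psi V,F)$. Replace it by an actual morphism with the same reduction. Artin approximation gives such a pair on an affine étale neighborhood $T$. The locus where its cone is not perfect is closed in $\{\text{node}\}\times T_0$ and misses our point. After shrinking $T$, we therefore have a marking.

Finally, extend $T$ to an affine derived scheme smooth over $\mathbf M$, and extend the marking along its Postnikov tower. ∎

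### 1.4. Sheaves on the resolution

After exchanging $\alpha$ and $\bar\alpha$ if necessary, $Y_U=Y\times_{\mathcal X}U$ is the locus in $U_0\times\mathbb P^1$ where $\operatorname{im}\alpha$ lies in the tautological line. Then $\bar\alpha$ factors through the quotient $\mathcal O^2\to\mathcal O(1)$. We obtain a functor to complexes of $\Lambda'$-modules,
$$\Phi'E=R\Gamma\big(Y_U,\ E^2\xrightarrow{p}E(1)\xrightarrow{i}E^2\xrightarrow{\alpha}E^2\big).$$

Let $\Psi'$ be its left adjoint. Since $e^*\Phi'=\Phi R\pi_*$, we have $\Psi'e_!=L\pi^*\Psi$. Applying $\Psi'$ to the projectives in (2) gives
$$\mathcal O(-1)\to\mathcal O^2\to\mathcal O^2\to\mathcal O(-1).$$
This is the Euler sequence spliced with the Koszul resolution of $S$. Hence $\Psi'S'=S$.

For every finite dimensional module $V'$, the natural map
$$R\operatorname{Hom}(S',V')\to R\operatorname{Hom}(S,\Psi'V')\tag{5}$$
is an isomorphism. It suffices to check this on projectives. For $\Pi_0$ and $\Pi_1$ both sides vanish. For $\Pi_2$ both are one dimensional in degree $3$, and (2) identifies the map with $\operatorname{Hom}(S',S')\to\operatorname{Hom}(S,S)$.

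**Proposition 1.4.1.** *For every chart there is an equivalence over $\mathbf T_0$*
$$\mathbf T':=\mathbf T\times_{\mathbf V}\mathbf V'\ \xrightarrow{\ \sim\ }\ \mathbf T\times_{\mathbf M}\mathbf M' .$$

*Proof.* **Step 1: the morphism.** Consider an $R$-point $(F,V',\phi)$ of the source, with $V=e^*V'$. Put
$$\mathbb K'=\operatorname{cone}(e_!V\to V'),\qquad \mathbb K=\Psi'\mathbb K' .$$
The complex $\mathbb K'$ is bounded above, and its cohomology modules are sums of copies of $S'$. By truncation, $\mathbb K$ is supported on $C_R$ and $R\pi_*\mathbb K=0$. By excision, the composite
$$\mathbb K[-1]\to L\pi^*\Psi V\to L\pi^*F$$
is a morphism on $Y_R$. Let $E$ be its cone.

Then $R\pi_*E=F$. Over $U$ there is a morphism $\phi':\Psi'V'\to E$ with $R\pi_*\phi'=\phi$, whose cone is $L\pi^*\operatorname{cone}(\phi)$. In particular $E$ is perfect.

Since $S^\vee=S[-2]$, the functor $R\operatorname{Hom}(S,-)$ kills pullbacks of perfect complexes. At a closed point, (5) therefore gives
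$$R\operatorname{Hom}(S',V')\xrightarrow{\ \sim\ }R\operatorname{Hom}(S,E).\tag{6}$$
By (3) and Lemma 1.1.3, $E$ is a family of $\pi$-stable sheaves.

**Step 2: the morphism is étale.** At a closed point, the two tangent complexes relative to $\mathbf T_0$ are
$$R\operatorname{Hom}(\mathbb K',V')[1]\qquad\text{and}\qquad R\operatorname{Hom}(\mathbb K,E)[1].$$
The differential is $\xi\mapsto\phi'\circ\Psi'\xi$. Each cohomology group depends only on a bounded truncation of $\mathbb K'$. So the differential is an isomorphism by (6).

**Step 3: the morphism is bijective.** Fix a closed point $(F,V,\phi)$ of $T_0$. The fiber of the source is the set of subspaces of $H_0(V)=H_0(\Phi F)$.

Let $E$ be $\pi$-stable with $\pi_*E=F$. Then $H^1(Y_U,E(l))=0$ for $l\ge-1$. So $\Phi'E$ is a module extending $\Phi F$, with $p$ surjective, and it defines a subspace
$$K_E=\ker p/\operatorname{im}a\subset H_0(\Phi F).$$
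If $E$ was constructed from $V'$, then (6) in degree $2$ shows that $K_E$ is the original subspace.

Conversely, let $V'$ correspond to $K_E$, and let $E_1$ be constructed from $V'$. The map $\phi$ extends to $V'\to\Phi'E$. By adjunction this gives a surjection $E_1\to E$ of quotients of $\pi^*F$. Its kernel has $R\pi_*=0$, so it is a sum of copies of $S$. By (3) and (6), the induced map on $\operatorname{Hom}(S,-)$ is the identity of $H_0(V)/K_E$. Hence the kernel is zero. ∎

**Corollary 1.4.2.** *The morphism $\rho:M'\to M_0$ is proper and surjective. The images of the sheaves $E$ with $c_1(E)\cdot C\ne0$ form an open and closed subset of $M$.*

*Proof.* The first statement follows by base change. By (3), (6) and Riemann–Roch,
$$m_0-m_1=\chi(S,E)=c_1(E)\cdot C .$$
The ranks are constant on a chart, and a chart with $m_0\neq m_1$ lies set-theoretically over $0$. ∎

### 1.5. Obstructions

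Let $(V,\phi)$ be a marking of $F$ over a noetherian ring $R$. The tangent complex of $\mathbf W\to\mathbf V$ is $\mathsf O(I)[1]$, where
$$\mathsf O(I)=\operatorname{fib}\big(R\operatorname{Hom}_{\mathcal X_R}(F,F\otimes I)\to R\operatorname{Hom}_{U_R}(\Psi V,F\otimes I)\big).$$

**Lemma 1.5.1.** *There are natural isomorphisms, compatible with morphisms of markings,*
$$H^2\mathsf O(I)=\Omega_{M/B}\otimes I,\qquad H^3\mathsf O(I)=I,\qquad H^{>3}\mathsf O(I)=0 .$$
*On a chart, $H^l\mathbb T_{\mathbf T/\mathbf V}(I)=H^{l+1}\mathsf O(I)$ for $l\ge1$.*

*Proof.* Put
$$\mathsf D(I)=\operatorname{fib}\big(R\Gamma(\mathcal X_R,F^\vee\otimes F\otimes I)\to R\Gamma(U_R,(\Psi V)^\vee\otimes F\otimes I)\big).$$
The cone of $F^\vee\otimes F\otimes I\to R\mathcal Hom(F,F\otimes I)$ is supported at the node. It is unchanged when the first argument is replaced by $\Psi V$, because $\operatorname{cone}(\phi)$ is perfect. By excision, $\mathsf D(I)\to\mathsf O(I)$ is a quasi-isomorphism. The second term defining $\mathsf D(I)$ lies in degrees $\le0$. Thus
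$$H^l\mathsf O(I)=H^l(\mathcal X_R,F^\vee\otimes F\otimes I)\qquad\text{for } l\ge2 .$$

Formula (4) holds for perfect complexes, hence also for $F$. Grothendieck duality now gives
$$R\operatorname{Hom}_R\big(R\Gamma(F^\vee\otimes F)[2],I\big)=R\operatorname{Hom}(F,F\otimes I)[1].$$
So $R\Gamma(F^\vee\otimes F)[2]$ is the cotangent complex of $\mathbf M/B$ at $F$. The truncation of $\mathbf M$ is a $\mathbb G_m$-gerbe over $M$. Hence this complex has top cohomology $R$ in degree $1$, and cohomology $\Omega_{M/B}\otimes R$ in degree $0$. This proves the first statement.

On a chart, the maps
$$\mathbb T_{\mathbf T/B}(I)\to R\operatorname{Hom}(F,F\otimes I)[1],\qquad \mathbb T_{\mathbf V/B}(I)\to R\operatorname{Hom}(\Psi V,F\otimes I)[1]$$
are isomorphisms in degrees $\ge0$, the second by Lemma 1.3.2. Apply the five lemma. ∎

Consequently, an extension $\bar V$ of $V$ over a square-zero extension with ideal $I$ determines a class
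$$o(F,\bar V,\phi)\in\Omega_{M/B}\otimes I ,$$
the obstruction to extending $(F,\phi)$. The classes obtained in this way do not depend on the marking, in the following sense.

**Lemma 1.5.2.** *Let $R$ be a complete noetherian local ring and $\lambda$ a nonzerodivisor in its maximal ideal. Let $(V^1,\phi^1)$ and $(V^2,\phi^2)$ be markings of $F\in\mathbf M(R/\lambda)$. For every extension of $V^1$ over $R$ there is an extension of $V^2$ over $R$ with the same obstruction class modulo $\lambda^2$.*

*Proof.* By Lemma 1.3.2 there is $\psi:V^1\to V^2$ with $\phi^1-\phi^2\psi$ null-homotopic. This difference factors through a finite projective module $\Pi$. We obtain morphisms of markings
$$V^1\to V^2\oplus\Pi\leftarrow V^2 .$$

By Lemma 1.3.2, a morphism of markings $V\to W$ is a homotopy equivalence. So
$$\operatorname{Ext}^l(V,V\otimes I)\to\operatorname{Ext}^l(V,W\otimes I)\leftarrow\operatorname{Ext}^l(W,W\otimes I)$$
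are isomorphisms for $l\ge1$. Hence an extension of either module can be completed to an extension of the morphism, order by order in $\lambda$ and then over $R$. Composition with the extended morphism maps one lifting problem to the other. By Lemma 1.5.1 it induces the identity on $\Omega_{M/B}\otimes I$. ∎

On $Y$, Serre duality identifies $H^1\mathbb T_{\mathbf T'}=\mathcal Ext^2(E,E)$ with $\Omega_{M'}$.

**Lemma 1.5.3.** *Up to sign, the map*
$$\rho^*\Omega_{M_0}=H^1\mathbb T_{\mathbf T'/\mathbf V'}\to H^1\mathbb T_{\mathbf T'}=\Omega_{M'}$$
*is the codifferential $d\rho$.*

*Proof.* Work over an affine open subset of $T'$. Define $\mathsf O'$ in the same way as $\mathsf O$, using $\phi':\Psi'V'\to E$. The triple $(E,V',\phi')$ exists over $\mathbf T'$ and pushes forward to $(F,V,\phi)$. So the maps from $\mathbb T_{\mathbf T'/\mathbf V'}$ to $\mathsf O[1]$ and to $R\operatorname{Hom}(E,E)[1]$ both factor through $\mathsf O'[1]$.

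The map $\mathsf O'\to\mathsf O$ has the same fiber as $R\operatorname{Hom}_Y(\mathbb K,E)\to R\operatorname{Hom}_{Y_U}(\mathbb K,E)$. By excision it is a quasi-isomorphism.

Since $\pi$ is crepant, $(R\pi_*Q)^\vee=R\pi_*(Q^\vee)$ for every perfect complex $Q$. The evaluation map thus factors, naturally in $Q$, as
$$(R\pi_*Q)^\vee\otimes F\to R\pi_*R\mathcal Hom(Q,E)\to R\mathcal Hom(R\pi_*Q,F).$$
Taking $Q=E$ and $Q=\Psi'V'$ factors $\mathsf D\to\mathsf O$ through $\mathsf O'$.

The map in the statement is therefore $H^2$ of the cup product $R\Gamma(F^\vee\otimes F)\to R\Gamma(E^\vee\otimes E)$. Its Serre dual is $R\pi_*:R\operatorname{Hom}(E,E\otimes I)\to R\operatorname{Hom}(F,F\otimes I)$, the differential of $\rho$. ∎

## 2. The transition formula

### 2.1. Notation and background

Let $\Omega$ be a coherent sheaf on a scheme or algebraic space of finite type. Regard it as the functor sending $g$ to the sections of $g^*\Omega$. A *closed subfunctor* $\mathcal C\subset\Omega$ determines a closed subscheme $\beta^{-1}\mathcal C\subset\mathcal E$ for every map $\beta:\mathcal E\to\Omega$ from a vector bundle.

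Locally, any two surjections onto $\Omega$ are dominated by a third. So for surjective $\beta$, the number $\dim\beta^{-1}\mathcal C-\operatorname{rk}\mathcal E$ does not depend on $\beta$, and we call it the dimension of $\mathcal C$. Flatness over a base is likewise independent of $\beta$.

Now let the underlying scheme be quasi-projective and $\beta$ arbitrary. Choose a surjection $\mathcal E\oplus\mathcal G\to\Omega$ extending $\beta$. Define
$$\beta^![\mathcal C]\in A_*(\beta^{-1}\mathcal C)$$
as the refined Gysin pullback, along $\mathcal E\subset\mathcal E\oplus\mathcal G$, of the preimage of $\mathcal C$. If $\beta$ is surjective, that preimage is locally a product, and $\beta^![\mathcal C]=[\beta^{-1}\mathcal C]$. Adding two choices of $\mathcal G$ then shows that the class is independent of the choice. It commutes with flat pullback.

For a constructible function $f$ on a smooth variety $A$, let $CC(f)$ be its characteristic cycle in $T^*A$. We normalize it by $CC(\mathrm{Eu}_W)=(-1)^{\dim W}[T^*_WA]$. We use two known results.

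**(a) Obstruction cones.** Let $W$ be an open subspace of the moduli space of simple sheaves on a smooth proper Calabi–Yau threefold. Its obstruction theory is symmetric [Be], [PTVV], and defines an obstruction cone $\mathcal C_W\subset\Omega_W$. For every étale local embedding $W\subset A$, the preimage of $\mathcal C_W$ in $T^*A$ has cycle $CC(\nu_W)$ [Be, §4].

The cone can be computed as follows [BF]. Suppose a scheme smooth over $W$ is cut out of a smooth scheme $P$ by a section of $\mathcal E$. Suppose also that $\operatorname{coker}(T_P\to\mathcal E)$ is identified with the pullback of $\Omega_W$, compatibly with obstruction classes. Then the preimage of $\mathcal C_W$ in $\mathcal E$ is the normal cone.

**(b) Direct images.** Let $q:A\times D\to A$ be the projection, with $D$ smooth and projective, and let $\iota:q^*T^*A\to T^*(A\times D)$ be the inclusion. The image of $\iota^{-1}|CC(f)|$ in $T^*A$ has dimension at most $\dim A$. In the Chow group of this image,
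$$q_*\iota^!CC(f)=CC(q_*f).$$
See [Ke] and [KS, §9.4]. In particular, on a smooth projective variety the intersection number of $CC(f)$ with the zero section is $\chi(f)$.

### 2.2. Statement and proof

**Theorem 2.2.1.** *Under the assumptions of Section 1.1, for $t\neq0$ near $0$ we have*
$$\mathrm{DT}(X_t,\gamma)=\sum_v\mathrm{DT}^\pi(Y,v),$$
*where $v$ runs over the Chern characters of type $\gamma$ with $c_1(v)\cdot C_j=0$ for all $j$. Only finitely many terms are nonzero.*

Finiteness follows from Corollary 1.4.2. By the same corollary we may remove from $M$ and $M'$ the components on which some $c_1\cdot C_j$ is nonzero. This does not change $M_t$ for $t\neq 0$. Now Lemma 1.2.1 applies to every chart, and we must prove
$$\chi(M_t,\nu)=\chi(M',\nu).$$

**Lemma 2.2.2.** *Around every point of $M_0$ there are an open subscheme $N\subset Z\times\mathbb A^n$ and a section $s$ of a trivial bundle $\mathcal E$ on $N$, whose zero scheme $L$ has the following properties.*

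1. *$L$ is open in the frame bundle $T\times_{[Z/G]}Z$ of a chart. In particular it is smooth over $M$.*
2. *There is an exact sequence $\mathcal O_L^n\xrightarrow{ds}\mathcal E|_L\xrightarrow{\beta}\Omega_{M/B}|_L\to0$.*
3. *Suppose $g:\operatorname{Spec}R\to N$ maps $\operatorname{Spec}R/I$ into $L$, with $I^2=0$. Then $\beta(g^*s)$ is the obstruction class of the module $g^*V$.*

*Proof.* Embed the derived frame bundle $\mathbf L$ as a closed subscheme of $\mathbf N=\mathbf Z\times\mathbb A^n$. By Lemma 1.5.1, the cotangent complex of $\mathbf L\to\mathbf N$ is perfect of amplitude $[-2,-1]$, and $H^2\mathbb T_{\mathbf L/\mathbf N}(I)=I$. Its restriction to $L$ is therefore $\mathcal E^\vee[1]\oplus\mathcal O[2]$ for a vector bundle $\mathcal E$. We shrink so that $\mathcal E$ is trivial.

By [Lu, §7.4.3],
$$\mathcal E^\vee=\pi_0\operatorname{fib}(\mathcal O_{\mathbf N}\to\mathcal O_{\mathbf L})\otimes\mathcal O_L .$$
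Lifting a basis gives $s$, together with a morphism from $\mathbf L$ to the derived zero scheme of $s$ in $\mathbf N$. Its relative cotangent complex is $\mathcal O[2]$. After shrinking $N$, it is an isomorphism on truncations.

Now (2) comes from the triangle of tangent complexes for $\mathbf L\to\mathbf N\to\mathbf Z$. Statement (3) is the functoriality of obstruction classes. ∎

We call $(N,s)$ a *presentation*. After shrinking $B$, finitely many presentations cover $M$. Put $N'=N\times_ZZ'$ and $L'=L\times_ZZ'$. By Proposition 1.4.1, $L'=L\times_MM'$.

**Lemma 2.2.3.** *For each presentation:*

1. *$\dim N_t-\operatorname{rk}\mathcal E=\dim G$;*
2. *$(d\rho\circ\beta)^![\mathcal C_{M'}]=[C_{L'/N'}]$ over $L'$;*
3. *$\beta^{-1}\mathcal C_{M_t}=C_{L_t/N_t}$ for $t\ne0$.*

*Proof.* By Lemma 1.2.1, $N'$ is cut out of a smooth scheme $P$ by the regular section $\sigma$ of $\mathcal R$. The section $s$ extends to the ambient affine space of $N$, localized if necessary, and hence to $P$. So $L'$ is the zero scheme of $(s,\sigma)$.

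By base change, $\mathbf L'=\mathbf L\times_{\mathbf M}\mathbf M'$ maps to the derived zero scheme of $(s,\sigma)$, with relative cotangent complex $\mathcal O[2]$. We obtain an exact sequence
$$0\to\mathcal Ext^2(E,E)\to\operatorname{coker}(T_P\to\mathcal E\oplus\mathcal R)\to\mathcal O\to\mathcal Ext^3(E,E)\to0 .$$
The last term is a line bundle. Hence the cokernel is $\mathcal Ext^2(E,E)=\Omega_{M'}$, compatibly with obstruction classes.

At a point of $L'$, the kernel of $T_P\to\mathcal E\oplus\mathcal R$ has dimension $\dim G+\operatorname{ext}^1(E,E)$. The cokernel has dimension $\operatorname{ext}^2(E,E)=\operatorname{ext}^1(E,E)$. Since $\dim N_t=\dim N'$, this proves (1).

By 2.1(a), the preimage of $\mathcal C_{M'}$ in $\mathcal E\oplus\mathcal R$ is $C_{L'/P}$. By Lemma 1.5.3, the map $\mathcal E\to\Omega_{M'}$ is $\pm d\rho\circ\beta$. So the left side of (2) is $\iota^![C_{L'/P}]$, for $\iota:\mathcal E\subset\mathcal E\oplus\mathcal R$.

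The cone $C_{L'/P}$ is the limit of the graph of $(s,\sigma)/\lambda$ as $\lambda\to0$ [Fu, Remark 5.1.1]. Since $\sigma$ is regular, $\iota^!$ takes this graph to the graph of $s/\lambda$ over $N'$. Specialization commutes with $\iota^!$, which proves (2).

For (3), use the same exact sequence with $P=N_t$, $\mathcal R=0$, and $X_t$ in place of $Y$. ∎

**Proposition 2.2.4.** *For every $t\in B$ there is a zero-dimensional closed subfunctor $\mathcal C_t\subset\Omega_{M_t}$ with $\beta^{-1}\mathcal C_t=C_{L_t/N_t}$ in each presentation. The degree of its intersection with the zero section is independent of $t$.*

*Proof.* **Step 1: a flat family.** For each presentation, the graph of $s/\lambda$ is flat over $B\times\{\lambda\ne0\}$, by Lemma 1.2.1. By [RG, Theorem 5.2.2] there is a blowup $\Sigma\to B\times\mathbb A^1$, centered in $\{\lambda=0\}$, such that the closures $\Gamma\subset\mathcal E\times_B\Sigma$ of all these graphs are flat over $\Sigma$.

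The curve $\Sigma_0=\{\lambda=0\}\subset\Sigma$ is connected. The restriction $\Gamma_0$ of $\Gamma$ to this curve lies in $\mathcal E|_L\times_B\Sigma_0$.

**Step 2: gluing.** We claim that the $\Gamma_0$ are the preimages of a single closed subfunctor of $\Omega_{M/B}$ on $M\times_B\Sigma_0$. Closed subschemes are determined by their artinian points and satisfy smooth descent. It is therefore enough to prove the following.

Take two presentations, possibly equal, and a local artinian algebra $A$. For $l=1,2$ let $u^l$ be an $A$-point of $\mathcal E^l|_{L^l}\times_B\Sigma_0$. Assume the two points have the same image in $M\times_B\Sigma_0$ and in $\Omega_{M/B}\otimes A$. *If $u^1\in\Gamma^1_0$, then $u^2\in\Gamma^2_0$.*

Let $R$ be the completed local ring of $\Gamma^1$ at $u^1$, with formal variables adjoined so that $R\to A$ is surjective. Then $\lambda$ is a nonzerodivisor in $R$. We have a morphism $g^1:\operatorname{Spec}R\to N^1$ with $g^{1*}s^1=\lambda w^1$, where $w^1$ reduces to $u^1$.

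Since $L^2\to M$ is smooth, $\operatorname{Spec}R/\lambda\to M$ has a lifting to $L^2$ extending the given $A$-point. The sheaf over $R/\lambda$ now has two markings, and $g^1$ extends the first module over $R$. Extend the second module by Lemma 1.5.2, and lift the frames and the affine coordinates. This gives $g^2:\operatorname{Spec}R\to N^2$ with $g^{2*}s^2=\lambda w^2$. By Lemma 2.2.2(3),
$$\beta^1(w^1)=\beta^2(w^2)\quad\text{in }\Omega_{M/B}\otimes R/\lambda .$$

By Lemma 2.2.2(2), $u^2$ differs from the reduction of $w^2$ by $ds^2(\xi)$ for some $\xi\in A^n$. Lift $\xi$ to $R^n$ and translate $g^2$ by $\lambda\xi$. Then $w^2$ reduces to $u^2$. As $\lambda$ is a nonzerodivisor, $(g^2,w^2)$ is an $R$-point of $\Gamma^2$. This proves the claim.

**Step 3: conservation of number.** Embed $M\subset\mathbb P\times B$, with $\mathbb P$ a projective space. Step 2 gives a closed subscheme of $T^*\mathbb P\times\Sigma_0$, flat over $\Sigma_0$. By Lemma 2.2.3(1), its fibers have pure dimension $\dim\mathbb P$. Their intersection number with the zero section is constant [Fu, §10.2].

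For each $t$, the line $\{t\}\times\mathbb A^1$ lifts to $\Sigma$. By flatness, the fiber of $\Gamma$ at the point $\lambda=0$ of this line is $C_{L_t/N_t}$. This defines $\mathcal C_t$ and completes the proof. ∎

**Proposition 2.2.5.** *The preimage of $\mathcal C_0$ in $T^*\mathbb P$ has cycle $CC(\rho_*\nu_{M'})$.*

*Proof.* The statement is étale local and independent of the embedding. So we work on a chart, with $T_0$ embedded in an affine space $A$. Then $T'$ is closed in $A\times D$, where $D$ is a disjoint union of Grassmannians.

Let $\beta_A:\Omega_A|_{T_0}\to\Omega_{T_0}$ be the restriction map. By 2.1(a) and 2.1(b),
$$CC(\rho_*\nu_{M'})=\rho_*(d\rho\circ\beta_A)^![\mathcal C_{M'}].$$
The right side is a class on a closed set of dimension at most $\dim A$, so this is an equality of cycles.

Pull back to $L_0$, and then to a bundle surjecting onto both $\Omega_A$ and $\mathcal E$ over $\Omega_{M_0}$. These pullbacks are flat, so we may compute the right side with $\beta$ in place of $\beta_A$. By Lemma 2.2.3(2) it becomes $\rho_*[C_{L'/N'}]$.

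The morphism $N'\to N_0$ is proper and birational, and specialization to the normal cone commutes with proper pushforward. Hence $\rho_*[C_{L'/N'}]=[C_{L_0/N_0}]$, as required. ∎

*Proof of Theorem 2.2.1.* We compute the degree in Proposition 2.2.4 using 2.1(b). For $t\ne0$ it equals $\chi(M_t,\nu)$, by Lemma 2.2.3(3). For $t=0$ it equals $\chi(M_0,\rho_*\nu_{M'})=\chi(M',\nu)$, by Proposition 2.2.5. ∎

### 2.3. Torsion-free sheaves

Assume now that $Y$ is projective, and fix coprime integers $r\ge1$ and $d$. In this section $v$ runs over the Chern characters on $Y$ with
$$\operatorname{rk}v=r,\qquad c_1(v)\cdot(\pi^*H)^2=d,\qquad c_1(v)\cdot C_j=0\ \text{ for all } j .$$
Consider the torsion-free sheaves of class $v$ which are slope stable for $\pi^*H$. Let $\mathrm{DT}(Y,v)$ be the Euler characteristic of this locus, weighted by the Behrend function of the moduli space of simple sheaves. For $r=1$ it is the usual invariant. Put $\kappa_{j,n}=\operatorname{ch}\mathcal O_{C_j}(-n-1)$.

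**Corollary 2.3.1.** *For every type $\gamma$ of rank $r$ and degree $d$, the invariant $\mathrm{DT}(X_t,\gamma)$ is the sum, over all $v$ of type $\gamma$, of the coefficients of $q^v$ in*
$$\prod_{j=1}^k\prod_{n\ge1}\Big(1-(-1)^{rn}q^{\kappa_{j,n}}\Big)^{rn}\cdot\sum_v\mathrm{DT}(Y,v)\,q^v .$$
*Each coefficient is a finite sum, and only finitely many coefficients of a given type are nonzero.*

*Proof.* By Theorem 2.2.1 it suffices to show that this series equals $\sum\mathrm{DT}^\pi(Y,v)q^v$. We use a Hall algebra argument of the kind given for flops in [To] and [Ca].

Let $\mathcal B$ be the category of sheaves with zero direct image. For a sheaf $E$ of class $v$, the following conditions are equivalent:

- $\pi_*E$ is torsion-free and stable;
- $E$ has a subsheaf in $\mathcal B$ with torsion-free, slope stable quotient;
- $E$ has a $\pi$-stable subsheaf with quotient in $\mathcal B$.

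Indeed, slope stability can be tested away from the $C_j$. The two subsheaves are necessarily the torsion of $E$ and the image of $\pi^*\pi_*E$. Write $\delta_{\mathcal B}$, $\delta$ and $\delta^\pi$ for the characteristic functions of $\mathcal B$, of the slope stable sheaves, and of the $\pi$-stable sheaves. In the Hall algebra we obtain
$$\delta_{\mathcal B}*\delta=\delta^\pi*\delta_{\mathcal B}.\tag{7}$$

We check finiteness. Suppose $v=\operatorname{ch}E'+\operatorname{ch}Q$, with $E'$ $\pi$-stable and $Q\in\mathcal B$. The Hilbert polynomial of $\pi_*E'$ exceeds that of $v$ by the constant $-\chi(Q)\ge0$. Such stable sheaves form a bounded family [La, Theorem 4.4]. By Corollary 1.4.2, so do the sheaves $E'$. Moreover, the objects of $\mathcal B$ in a given class are bounded, and their class has finitely many decompositions in $\mathcal B$. Hence each term of (7) is of finite type, and
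$$\delta^\pi=\delta_{\mathcal B}*\delta*\delta_{\mathcal B}^{-1}$$
is a finite sum in each class.

By the Harder–Narasimhan filtration, $\delta_{\mathcal B}$ is an ordered product of factors indexed by $j$ and $n\geq0$. The factor $(j,n)$ counts direct sums of the spherical sheaf $\mathcal O_{C_j}(-n-1)$.

Apply the Lie algebra morphism of [JS, Theorem 5.14]. Its target has the bracket
$$[q^\kappa,q^v]=(-1)^{\chi(\kappa,v)}\chi(\kappa,v)\,q^{\kappa+v}.$$
It sends $\delta$ and $\delta^\pi$ to the negatives of their generating series. It sends the logarithm of the factor $(j,n)$ to $-\sum_{l\ge1}q^{l\kappa_{j,n}}/l^2$ [JS, §6.1]. Since $\chi(\kappa_{j,n},v)=rn$, conjugation by this factor multiplies the series by
$$\exp\Big(-rn\sum_{l\ge1}\frac{(-1)^{lrn}}{l}\,q^{l\kappa_{j,n}}\Big)=\Big(1-(-1)^{rn}q^{\kappa_{j,n}}\Big)^{rn}.\qquad∎$$
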